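\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\varepsilon}
\newcommand{\ii}{\mathrm i}
\newcommand{\del}{\partial}
\newcommand{\CM}{\mathcal M}
\newcommand{\CN}{\mathcal N}
\newcommand{\CT}{\mathcal T}
\newcommand{\CK}{\mathcal K}
\newcommand{\CI}{\mathcal I}
\newcommand{\bu}{\mathbf u}
\newcommand{\bd}{\mathbf d}

\begin{document}

\title[Multi-scale gluing]{Floer trajectories with ramified nodes and multi-scale gluing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Oh and Zhu showed that Floer trajectories which degenerate adiabatically to an immersed node look like a conic under magnification. We determine all magnified limits at a node of arbitrary ramification, with no restriction on the length of the neck. They are Laurent polynomials, and they form a finite chain. Consecutive members of the chain are matched by a complex linear transport along the gradient flow, and their positions satisfy a balancing law.

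When the limiting gradient segment has finite length, we also prove the converse. For generic Floer data, and in every index, each chain is a limit of Floer trajectories, and the chains form the boundary of a topological manifold whose interior consists of Floer trajectories.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

If a Floer cylinder carries a small autonomous Hamiltonian on a long neck, the neck collapses to a gradient segment or to a point, and its shape is lost in the limit. In their study of the PSS map \cite{PSS}, Oh and Zhu \cite{OZ1} recovered this shape by magnifying the target. Their enhanced compactification theorem \cite[Theorem 1.1]{OZ1} assumes that the segment has length zero and that both limit discs are immersed at the node. It produces one local model, a conic. We remove both assumptions. Several local models can then appear on the same neck, at different scales.

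\subsection{Adiabatic degeneration at a ramified node}

Let $(M^{2n},\omega)$ be a closed symplectic manifold, $J$ a compatible almost complex structure and $f$ a smooth function. Put $V=JX_f$, which is the gradient of $f$ up to sign, and let $\phi^s$ be its flow. We use $S^1=\R/2\pi\Z$ and $z=e^{\tau+\ii t}$. On the neck $[-R,R]\times S^1$ the Floer equation is
\begin{equation}\label{eq:neck}
\del_\tau u+J(u)\del_tu=\e V(u),\qquad \e\ge0 .
\end{equation}

Let $u_\nu$ be solutions with $\e_\nu\to0$ and $R_\nu\to\infty$. We say that they converge \emph{in level 0} to a pair of $J$-holomorphic discs $(u_-,u_+)$ if $u_\nu(\tau\pm R_\nu,t)\to u_\pm(z^{\pm1})$ in $C^\infty_{loc}(\{\pm\tau<0\})$ and
\begin{equation}\label{eq:thin}
\lim_{T\to\infty}\limsup_{\nu\to\infty}\sup_{|\tau|\le R_\nu-T}|du_\nu|=0 .
\end{equation}
Condition \eqref{eq:thin} excludes bubbles on the neck. By interior elliptic estimates it follows from the diameter condition used in \cite{OZ1}. A nonconstant disc has an expansion
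\begin{equation}\label{eq:order}
u_\pm(z)=p_\pm+b_\pm z^{k_\pm}+O(|z|^{k_\pm+1}),\qquad 0\ne b_\pm\in T_{p_\pm}M .
\end{equation}
We call $(k_-,k_+)$ the \emph{type}. The immersed case is type $(1,1)$.

Let $\rho_\nu(\tau)$ be the $L^2$-norm of $\del_tu_\nu(\tau,\cdot)$ for the measure $dt/2\pi$. Call a sequence $\tau_\nu$ \emph{interior} if $R_\nu-|\tau_\nu|\to\infty$. If moreover $q_\nu=u_\nu(\tau_\nu,0)\to q$, we define, in a chart at $q$,
\begin{equation}\label{eq:blowup}
w_\nu(\tau,t)=\frac{\phi^{-\e_\nu\tau}\bigl(u_\nu(\tau_\nu+\tau,t)\bigr)-q_\nu}{\rho_\nu(\tau_\nu)} .
\end{equation}
A $T_qM$-valued Laurent polynomial $P$ without constant term is \emph{the model at $\tau_\nu$} if $w_\nu\to P(z)-P(1)$ in $C^\infty_{loc}(\R\times S^1)$.

Models at different points of a flow line are compared by the lift $\CT^s$ of $\phi^s$ to $TM$ whose orbits $Y$ satisfy
\begin{equation}\label{eq:transport}
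\mathcal L_VY=\tfrac12J(\mathcal L_VJ)Y .
\end{equation}
This lift is complex linear. It equals $d\phi^s$ if the flow preserves $J$.

\begin{thm}\label{thm:conv}
Suppose that $u_\nu$ converges in level 0 to a pair of nonconstant discs of type $(k_-,k_+)$. No relation between $\e_\nu$ and $R_\nu$ is assumed. After passing to a subsequence, there are nonzero integers and real numbers
\[
-k_-=d_0<d_1<\dots<d_r=k_+,\qquad -R_\nu=\tau_{0,\nu}<\dots<\tau_{r+1,\nu}=R_\nu,
\]
with $\tau_{i+1,\nu}-\tau_{i,\nu}\to\infty$, such that the following hold.
\begin{enumerate}
\item Every interior sequence $\tau_\nu$ has a subsequence with a model. If $\tau_\nu-\tau_{i,\nu}$ is bounded, the model has lowest degree exactly $d_{i-1}$ and highest degree exactly $d_i$. If $\tau_\nu-\tau_{i,\nu}\to\infty$ and $\tau_{i+1,\nu}-\tau_\nu\to\infty$, it is a nonzero monomial of degree $d_i$.
\item Let $\sum c_jz^j$ and $\sum c'_jz^j$ be the models at $\tau_\nu\le\tau'_\nu$, and let $\e_\nu(\tau'_\nu-\tau_\nu)\to s<\infty$. If $c_j$ and $c'_j$ are nonzero, then $c_j'\in\R_{>0}\CT^sc_j$. Likewise, if $\e_\nu(R_\nu\mp\tau_\nu)\to s<\infty$, then $c_{\pm k_\pm}\in\R_{\ge0}\CT^{\mp s}b_\pm$.
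\item Let $h_\nu$ be the continuous function with $h_\nu(-R_\nu)=0$ and slope $d_i$ on $[\tau_{i,\nu},\tau_{i+1,\nu}]$. For some $T$ we have $\log\rho_\nu=h_\nu+O(1+\e_\nu R_\nu)$ on $|\tau|\le R_\nu-T$, and
\begin{equation}\label{eq:balance}
\sum_{i=1}^r(d_i-d_{i-1})\tau_{i,\nu}=(k_+-k_-)R_\nu+O(1+\e_\nu R_\nu).
\end{equation}
\end{enumerate}
\end{thm}

In particular $1\le r\le k_-+k_+-1$. When $\e_\nu R_\nu$ is bounded, one Laurent polynomial describes the whole neck, with an explicit relative error (Proposition \ref{prop:uniform}). The hypothesis of nonconstancy cannot be dropped: in $\C$, with $\e_\nu=0$, the maps $\nu^{-1}(e^{-R_\nu}z)^\nu$ converge in level 0 and have no model.

\subsection{Enhanced nodal Floer trajectories}

Now attach Floer half-cylinders to the neck, and let $\e=\e(R)\ge0$ be continuous with $R\e(R)\to\ell<\infty$. Let $\CM$ be the space of pairs $(R,u)$, where $u$ is a Floer trajectory with parameter $R$. Let $\CN$ be the space of pairs of Floer discs joined by a flow segment of time $2\ell$. An \emph{enhanced nodal trajectory} is an element of $\CN$ together with a chain of Laurent polynomials that are matched as in Theorem \ref{thm:conv}(2). These form a set $\widehat\CN$. Precise definitions, including those of regularity and controlled convergence, are in Section \ref{sec:moduli}. For degrees $\bd=(d_0,\dots,d_r)$ put
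\[
X_\bd=\Bigl\{x\in[0,\infty)^{r+1}\ \Big|\ \prod_{d_i<0}x_i^{-d_i}=\prod_{d_i>0}x_i^{d_i}\Bigr\}.
\]

\begin{thm}\label{thm:glue}
Let $0\le\ell<\infty$, and suppose that all elements of $\CN$ are regular. Then $\widehat\CM=\CM\sqcup\widehat\CN$ has a topology, with $\CM$ as an open dense subspace, for which the following hold.
\begin{enumerate}
\item A sequence in $\CM$ tends to a point of $\widehat\CN$ if and only if it converges to that point in the controlled way. Every sequence that converges in level 0 has such a subsequence.
\item A neighborhood of $\widehat\CN$ is a topological manifold with collared boundary $\widehat\CN$. Near a point with degrees $\bd$, lying over a component of $\CN$ of dimension $N$, it is homeomorphic to a neighborhood of the origin in $X_\bd\times\R^{N+1-r}$, and $e^{-2R}=x_0\cdots x_r$.
\item Fix a point of $\widehat\CN$, a sequence $R_\nu\to\infty$, and positions $\tau_{i,\nu}$ whose gaps tend to infinity and which satisfy \eqref{eq:balance} without error term. Then the point is the controlled limit of trajectories $(R_\nu,u_\nu)$ whose $i$-th model lies at $\tau_{i,\nu}$.
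\end{enumerate}
\end{thm}

For type $(1,1)$ we have $X_\bd\cong[0,\infty)$, and this is a collar of the kind constructed in \cite{OZ1}. In general, the chains with $r=1$ form open pieces of the boundary. So every type that occurs contributes a piece of full dimension to $\widehat\CN$.

The next theorem shows that the regularity hypothesis is generic, and that ramified nodes cannot in general be removed by perturbation.

\begin{thm}\label{thm:trans}
\begin{enumerate}
\item For a dense set of Hamiltonians $H_\pm$ on the two half-cylinders, all elements of $\CN$ are regular. Those of type $(k_-,k_+)$ then form a submanifold of codimension $2n(k_-+k_+-2)$.
\item For every $(M,\omega,J,f,\ell)$ and every type, there are Floer data with a regular nodal trajectory of that type. It persists under small perturbations of the data.
\end{enumerate}
\end{thm}

Thus all degree sequences allowed by Theorem \ref{thm:conv} occur on every $M$, and the bound $r\le k_-+k_+-1$ is sharp.

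\begin{rem}
Theorem \ref{thm:conv} includes the case $\e_\nu R_\nu\to\infty$, but we do not prove a gluing theorem there. Corollary \ref{cor:critical} shows that the matching then has a different character. Also, the charts in Theorem \ref{thm:glue} are topological; we make no claim about smoothness of their transition maps.
\end{rem}

\subsection{Related works and organization}

Convergence of the neck to a flow line is due to Oh \cite{Oh1} and to Mundet i Riera and Tian \cite{MT}; see also \cite{Ca}. The gluing in \cite{OZ1} is for immersed nodes with distinct tangent lines, with $R$ proportional to $-\log\e$. The sequel \cite{OZ2} constructs a collar for positive length and immersed joint points, and does not study local models.

First order expansions on necks were obtained by Yin \cite{Y} for harmonic maps, and by Ekholm and Shende \cite{ES} for approximately holomorphic maps; the latter use a similarity principle on long cylinders. Derivatives at nodes also govern Zinger's compactness theorem \cite{Z}. At a ramified node the neck can be much smaller than the error of a first order expansion. For this reason our errors are measured relative to $\rho_\nu$ itself.

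Several of our tools are classical. Differential inequalities for spectral projections are standard on long cylinders; compare \cite{HWZ}. Lemma \ref{lem:cons} adapts Levinson's asymptotic integration \cite{L}, and \eqref{eq:transport} is Kato's adiabatic transport \cite{K} for the structures $(\phi^s)^*J$. Theorem \ref{thm:trans} is a variant of the jet transversality of \cite{CM,Oh2}. Proposition \ref{prop:level0} follows the usual gluing scheme \cite{MS}, and we prove it because we need its estimates. The spaces $X_\bd$ are generalized corners in the sense of \cite{J}. The main new step is to attach Laurent coefficients to a nonlinear neck and to show that they are coordinates on the moduli space.

Part 1 defines the moduli spaces and proves Theorem \ref{thm:trans}. Part 2 proves Theorems \ref{thm:conv} and \ref{thm:glue}. Part 3 specializes to immersed nodes.

\part{Geometry: Floer trajectories with ramified nodes}

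\section{The enhanced moduli space}\label{sec:moduli}

We use without further comment the basic analysis of Floer's equation \cite{MS,Sa,Sch}: elliptic estimates, removal of singularities, unique continuation, the expansion \eqref{eq:order}, exponential decay near nondegenerate orbits, and the index formula.

\subsection{Nodal and resolved trajectories}

Fix Hamiltonians $H_\pm$ and compatible almost complex structures $J_\pm$ that depend on $(\tau,t)\in\R\times S^1$. We assume that they equal $(0,J)$ for $\pm\tau\le1$ and are independent of $\tau$ for large $\pm\tau$. Fix nondegenerate periodic orbits $\gamma_\pm$ of the limiting Hamiltonians. Let $\CM_\pm$ be the space of finite energy solutions of
\[
\del_\tau u+J_\pm(\del_tu-X_{H_\pm}(u))=0,\qquad u(\pm\infty,\cdot)=\gamma_\pm ,
\]
regarded as smooth maps of $z^{\pm1}\in\C$. Define
\[
\CN=\{(u_-,u_+)\in\CM_-\times\CM_+\mid \phi^\ell(u_-(0))=\phi^{-\ell}(u_+(0))\},
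\]
and write $p$ for this common point. We call the elements of $\CN$ nodal trajectories, also when $\ell>0$.

Let $\kappa$ be a cut-off function equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. The Floer datum with parameter $R$ is
\[
\bigl(H_\pm(\tau\mp R,t,\cdot)+\e(R)\kappa(|\tau|-R)f,\ J_\pm(\tau\mp R,t)\bigr)\qquad\text{on }\pm\tau\ge0 .
\]
The space $\CM$ consists of the pairs $(R,u)$, where $u$ is a trajectory of this datum from $\gamma_-$ to $\gamma_+$. It carries the topology of uniform convergence. For sequences in $\CM$, level 0 convergence includes the requirement that $u_\nu(\cdot\pm R_\nu,\cdot)\to u_\pm$ in $C^\infty_{loc}(\R\times S^1)$ and uniformly on $\{\pm\tau\ge0\}$.

Write $\del_1,\del_2$ for the derivatives along the real and imaginary axes of $\C$. By \eqref{eq:order}, a holomorphic disc has order at least $k$ exactly when $\del_1^ju(0)=0$ for $0<j<k$.

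\begin{defn}
An element of $\CN$ is \emph{regular} if it has a finite type $(k_-,k_+)$, the linearized Floer operators of $u_\pm$ are surjective, and the map on $\CM_-\times\CM_+$ given in local charts by
\[
\Bigl(\phi^{-\ell}(u_+(0))-\phi^\ell(u_-(0)),\ (\del_1^ju_-(0))_{0<j<k_-},\ (\del_1^ju_+(0))_{0<j<k_+}\Bigr)
\]
is a submersion at that element.
\end{defn}

\subsection{Chains of local models}

Call two Laurent polynomials equivalent if they are related by $P(z)\mapsto\lambda P(e^\sigma z)$ with $\lambda>0$ and $\sigma\in\R$. If $P$ is not a monomial, the norms of its two extreme coefficients can be prescribed arbitrarily within its class.

\begin{defn}
A \emph{chain} over a nodal trajectory of type $(k_-,k_+)$ consists of nonzero integers $-k_-=d_0<\dots<d_r=k_+$ and classes of $T_pM$-valued Laurent polynomials $P_1,\dots,P_r$ without constant term, such that:
\begin{enumerate}
\item $P_i$ has lowest degree $d_{i-1}$ and highest degree $d_i$;
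\item the top coefficient of $P_i$ is a positive multiple of the bottom coefficient of $P_{i+1}$;
\item the bottom coefficient of $P_1$ lies in $\R_{>0}\CT^\ell b_-$, and the top coefficient of $P_r$ lies in $\R_{>0}\CT^{-\ell}b_+$.
\end{enumerate}
We write $\widehat\CN$ for the set of nodal trajectories equipped with a chain.
\end{defn}

\begin{defn}
A sequence in $\CM$ converges to $(u_-,u_+;P_1,\dots,P_r)$ \emph{in the controlled way} if it converges to $(u_-,u_+)$ in level 0, and there are scales $\lambda_{i,\nu}>0$ and centers $-R_\nu=\sigma_{0,\nu}<\dots<\sigma_{r+1,\nu}=R_\nu$, with gaps tending to infinity, such that for $1\le i\le r$
\[
\lambda_{i,\nu}^{-1}\,\CT^{-\e_\nu(\sigma_{i,\nu}+\tau)}\del_tu_\nu(\sigma_{i,\nu}+\tau,t)\longrightarrow\del_tP_i
\quad\text{in }C^\infty_{loc}(\R\times S^1,TM).
\]
\end{defn}

Along subsequences with $\e_\nu\sigma_{i,\nu}\to s_i$, this says that the model at $\sigma_{i,\nu}$ is a positive multiple of $\CT^{s_i}P_i$. Indeed, by \eqref{eq:v} below, $\del_tw_\nu$ determines $\del_\tau w_\nu$.

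\subsection{Straightening the flow}

Put $J_s=(\phi^s)^*J$. For $v=\phi^{-\e\tau}(u)$, equation \eqref{eq:neck} becomes
\begin{equation}\label{eq:v}
\del_\tau v+J_{\e\tau}(v)\del_tv=0 .
\end{equation}
By \eqref{eq:transport}, $\CT^s=d\phi^s\circ U_s$, where $\del_sU=\frac12J_s(\del_sJ_s)U$ and $U_0=1$. Since $\del_sJ_s$ anticommutes with $J_s$, the tensor $J_sU_s-U_sJ$ solves the same linear equation with initial value zero. Hence $\CT^s$ is complex linear.

Choose a unitary frame $\Phi(0,q):\C^n\to T_qM$ on a coordinate ball, and put $\Phi(s,q)=U_s\Phi(0,q)$. Then $J_s\Phi=\Phi\ii$, and $\Phi^{-1}\del_s\Phi$ is antilinear. Suppose that $v$ takes values in the ball and that $\e\tau$ stays in a fixed bounded interval. Set
\[
\zeta=\Phi(\e\tau,v)^{-1}\del_tv=\Phi(0,v)^{-1}\CT^{-\e\tau}\del_tu .
\]
Differentiating \eqref{eq:v} in $t$ gives $\del_\tau(\Phi\zeta)+\del_t(\Phi\ii\zeta)=0$. That is,
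\begin{equation}\label{eq:zeta}
\del_\tau\zeta+\ii\del_t\zeta=B\zeta,\qquad
B=-\Phi^{-1}\bigl(\e\del_s\Phi+d_q\Phi(\del_\tau v)+d_q\Phi(\del_tv)\ii\bigr).
\end{equation}
We split $B=B_0+B_1$, where $B_0(\tau)=-\e(\Phi^{-1}\del_s\Phi)(\e\tau,v(\tau,0))$. Then
\begin{equation}\label{eq:split}
B_0\text{ is antilinear and independent of }t,\quad |B_0|\le C\e,\quad |B_1|\le C\sup_t|dv(\tau,t)| .
\end{equation}

\subsection{Jet transversality}

\begin{proof}[Proof of Theorem \ref{thm:trans}]
Let $u\in\CM_\pm$, let $D$ be its linearized operator, and let $k\ge1$. Consider the Fredholm operator
\[
E_k:W^{k,4}\to W^{k-1,4}\oplus(\R^{2n})^k,\qquad \xi\mapsto\bigl(D\xi,(\del_1^j\xi(0))_{0\le j<k}\bigr).
\]
Let $(\psi,a)\ne0$ annihilate its image. Away from $0$, the distribution $\psi$ is a smooth solution of the adjoint equation. We claim that it vanishes on no open set. Otherwise, by unique continuation, it is a finite combination of derivatives of the delta function at $0$. Near $0$ the coefficient of $\del_2$ in $D$ is invertible. So the Taylor coefficients of $\xi$ can be chosen recursively to prescribe any finite jet of $D\xi$, while the jet of $\xi$ along the real axis remains arbitrary. This forces $(\psi,a)=0$ and proves the claim.

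(1) Perturb $H_\pm$ in one of Floer's separable Banach spaces \cite{F} of smooth functions supported in $\{2\le\pm\tau\le3\}$. The resulting variations of the equation are $L^2$-dense among sections over this annulus. By the claim, the universal moduli spaces are manifolds, and the evaluation maps $(\del_1^ju(0))_{0\le j<k}$ on them are submersions. Apply the Sard--Smale theorem for all $(k_-,k_+)$. For a residual set of perturbations, the nodal trajectories of orders at least $(k_-,k_+)$ are cut out transversely, in codimension $2n(k_-+k_+-2)$. On a given component of $\CN$ this set is empty when $k_-+k_+$ is large, so all orders are finite.

(2) Take small embedded holomorphic discs through $\phi^{\pm\ell}(p)$ and compose them with $z\mapsto z^{k_\pm}$. Extend them to smooth maps $u_\pm$ that are holomorphic for $\pm\tau\le2$ and constant for large $\pm\tau$. Put $J_\pm=J$. By prescribing $dH_\pm$ along their graphs, we make these maps solutions. We choose the Hessian of $H_\pm$ at the constant end so that the orbit is nondegenerate and $\operatorname{ind}D\ge2nk_\pm$.

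If $E_{k_\pm}$ is not surjective, it has a nonzero kernel element $\xi$ and a nonzero annihilator $(\psi,a)$. Both $\xi$ and $\psi$ are nonzero at some point of the annulus. So there is a symmetric endomorphism $S$, supported near that point, with $\int\langle\psi,S\xi\rangle\ne0$. Add to $H_\pm$ a small multiple of a function that vanishes to second order on the graph and has Hessian $S$. Then $u_\pm$ is still a solution, and the dimension of the cokernel drops. After finitely many steps both operators are surjective, so the pair is regular. Persistence follows from the implicit function theorem.
\end{proof}

\part{Analysis: compactification and multi-scale gluing}

\section{Controlled degeneration of the neck}\label{sec:degeneration}

Put $\Delta(\tau)=\max\{R-|\tau|,0\}$. On $L^2(S^1,\C^n)$, let $\pi_j$ be the $j$-th Fourier coefficient, and let $\Pi_j$, $\Pi_{>\mu}$, $\Pi_{<\mu}$ be the projections onto the indicated modes. Norms $\|\cdot\|$ without subscript refer to this space.

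\subsection{Transitions between Fourier modes}

\begin{lem}\label{lem:cone}
Let $\del_\tau\eta+\ii\del_t\eta=B\eta$ on a finite cylinder, where $B$ is real linear and $\beta(\tau):=\sup_t|B|\le1/100$. For $\mu\in\Z+\frac12$ put $g_+=\|\Pi_{>\mu}\eta\|$ and $g_-=\|\Pi_{<\mu}\eta\|$. Then $e^{-\mu\tau}(g_+-g_-)$ is nondecreasing, and it is strictly increasing where $\|\eta\|\ne0$. If $g_+(\sigma)\le g_-(\sigma)\neq0$, then for $\tau<\sigma$ we have $g_+(\tau)<g_-(\tau)$ and
\begin{equation}\label{eq:cone}
\frac{g_+}{g_-}(\tau)\le e^{-|\sigma-\tau|}\frac{g_+}{g_-}(\sigma)+3\Bigl|\int_\tau^\sigma e^{-|s-\tau|}\beta(s)\,ds\Bigr| .
\end{equation}
The same holds for $\tau>\sigma$ with $g_+$ and $g_-$ exchanged.
\end{lem}

\begin{proof}
The functions $g_\pm$ are locally Lipschitz. Since $-\ii\del_t$ acts by $j$ on the $j$-th mode, almost everywhere
\[
g_+'\ge(\mu+\tfrac12)g_+-\beta\|\eta\|,\qquad g_-'\le(\mu-\tfrac12)g_-+\beta\|\eta\| .
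\]
Hence $(g_+-g_-)'\ge\mu(g_+-g_-)+\frac14\|\eta\|$. Where $\theta=g_+/g_-\le1$, we also get
\[
\theta'\ge\theta-\beta(1+\theta)\sqrt{1+\theta^2}\ge\theta-3\beta .
\]
Integration gives \eqref{eq:cone}. The other case is symmetric.
\end{proof}

Let $u_\nu$ be as in Theorem \ref{thm:conv}. We often drop the index $\nu$. Choose a Hermitian connection $\nabla$ on $TM$, with torsion $\operatorname{Tor}$. Then $\eta=\del_tu$ satisfies
\[
\nabla_\tau\eta+J\nabla_t\eta=\operatorname{Tor}(\del_\tau u,\eta)+\e\nabla_\eta V .
\]
Trivialize $u^*TM$ over $|\tau|\le R-T$ by parallel transport, first along $u(\cdot,0)$ and then along the short geodesics from $u(\tau,0)$ to $u(\tau,t)$. The equation takes the form in Lemma \ref{lem:cone}, with $\|\eta\|=\rho$ and
\begin{equation}\label{eq:beta}
\beta(\tau)\le C\bigl(\e+\sup_t|\del_tu(\tau,t)|\bigr).
\end{equation}
All derivatives of $B$ are uniformly bounded. By \eqref{eq:order}, for large $T'$,
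\begin{equation}\label{eq:ends}
\limsup_{\nu\to\infty}\frac{\|(1-\Pi_{\pm k_\pm})\eta\|}{\|\Pi_{\pm k_\pm}\eta\|}\bigl(\pm(R-T')\bigr)\le Ce^{-T'} .
\end{equation}
Fix $T$ such that, for large $\nu$, these ratios are less than $1/10$ at $T'=T$, and $\beta\le1/100$ on $|\tau|\le R-T$.

Apply Lemma \ref{lem:cone} with $\mu=\pm(k_\pm+\frac12)$, starting from the two ends. It shows that $\rho>0$ and
\[
\|\Pi_{>k_+}\eta\|\le\rho/5,\qquad \|\Pi_{<-k_-}\eta\|\le\rho/5 .
\]
So the projection $\Pi$ onto the modes in $[-k_-,k_+]$ satisfies $\|\Pi\eta\|\ge\rho/2$, and the equation gives $|(\log\|\Pi\eta\|)'|\le\max k_\pm+1$. This and the interior elliptic estimates yield
\begin{equation}\label{eq:harnack}
\rho(\tau')\le Ce^{C|\tau-\tau'|}\rho(\tau),\qquad |\nabla^m\eta(\tau,t)|\le C_m\rho(\tau),
\end{equation}
the second inequality for $|\tau|\le R-T-1$.

For each half-integer $\mu\in(-k_-,k_+)$, the difference $g_+-g_-$ is negative at the left end and positive at the right end. It therefore has a unique zero $\sigma_\nu(\mu)$. This zero is nondecreasing in $\mu$, and it is an interior sequence by \eqref{eq:ends}. Pass to a subsequence along which the distances between these zeros converge in $[0,\infty]$. Group together the $\mu$ whose zeros stay a bounded distance apart. The groups have the form $\{d_{i-1}<\mu<d_i\}$ for integers $-k_-=d_0<\dots<d_r=k_+$. Let $\tau_{i,\nu}$ be one zero from the $i$-th group.

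\subsection{Classification of the models}

\begin{proof}[Proof of Theorem \ref{thm:conv}(1)]
Let $\tau_\nu$ be interior. Pass to a subsequence along which $q_\nu$ and the frames at $q_\nu$ converge. By \eqref{eq:thin} and \eqref{eq:harnack}, a further subsequence of $\eta(\tau_\nu+\cdot,\cdot)/\rho(\tau_\nu)$ converges in $C^\infty_{loc}$ to a nonzero holomorphic map $\eta_\infty$. Then $\del_tw_\nu\to\eta_\infty$, and $\del_\tau w_\nu\to-\ii\eta_\infty$ by \eqref{eq:v}. So $w_\nu$ converges to a holomorphic map $w$ with $w(0,0)=0$ and $\del_tw=\eta_\infty$. In particular $\pi_0\eta_\infty=0$.

At $\tau=\tau_\nu$, the integral in \eqref{eq:cone} tends to zero by \eqref{eq:thin}. Hence $\eta_\infty$ has no modes outside $[-k_-,k_+]$. For the same reason, $\Pi_{>\mu}\eta_\infty=0$ if $\sigma_\nu(\mu)-\tau_\nu\to+\infty$, and $\Pi_{<\mu}\eta_\infty=0$ if this difference tends to $-\infty$. If the difference is bounded, the two projections have equal norms on some circle, so both are nonzero. This gives the stated degrees. Halfway between $\tau_{i,\nu}$ and $\tau_{i+1,\nu}$, the limit $\eta_\infty$ is a nonzero monomial of degree $d_i$. Since $\pi_0\eta_\infty=0$, we get $d_i\ne0$.
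\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conv}(3)]
By \eqref{eq:cone}, there is a constant $C$ with $\|\Pi_{d_i}\eta\|\ge\rho/2$ on $[\tau_{i,\nu}+C,\tau_{i+1,\nu}-C]$. On that interval $|(\log\|\Pi_{d_i}\eta\|)'-d_i|\le2\beta$. Using \eqref{eq:harnack} on the remaining intervals, we obtain
\begin{equation}\label{eq:growth}
\Bigl|\log\frac{\rho(\tau')}{\rho(\tau)}-h(\tau')+h(\tau)\Bigr|\le C+2\int_\tau^{\tau'}\beta
\qquad(-R+T\le\tau\le\tau'\le R-T).
\end{equation}
At both ends, $\rho$ has a positive limit. Start from the left end where $h'\le-1$, and from the right end where $h'\ge1$. Since $2\beta<1/4$, we find
\begin{equation}\label{eq:decay}
\rho\le Ce^{-3\Delta/4}.
\end{equation}
Now \eqref{eq:beta} and \eqref{eq:harnack} give $\int\beta=O(1+\e R)$, and \eqref{eq:growth} gives the estimate for $\log\rho$. In particular $h(R)=O(1+\e R)$, which is \eqref{eq:balance} after summation by parts.
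\end{proof}

\section{Laurent coefficients of a neck}

\subsection{Conserved quantities}

For a holomorphic $\zeta$, the vector $e^{-j\tau}\pi_j\zeta$ is constant. We correct $\pi_j$ so that this remains true for \eqref{eq:zeta}. The integral of $|B_0|$ need not be small, but $B_0$ maps the $j$-th mode to the $(-j)$-th, and this is enough.

\begin{lem}\label{lem:cons}
Let $I\ni0$ be a compact interval and $j\ne0$. Let $B=B_0+B_1$ be smooth on $I\times S^1$, where $B_0$ is antilinear and independent of $t$. Suppose that
\[
|B_0|\le\e',\qquad \e'|I|\le C_0,\qquad \delta:=\e'+\int_I\|B_1\|\le\frac1{4(1+C_0)} .
\]
Then there are real linear maps $\Lambda_j(\tau):L^2(S^1,\C^n)\to\C^n$ with the following properties.
\begin{enumerate}
\item If $\del_\tau\zeta+\ii\del_t\zeta=B\zeta$, then $e^{-j\tau}\Lambda_j(\tau)\zeta(\tau)$ is constant.
\item $\|\Lambda_j-\pi_j\|\le C\delta$. Moreover $\Lambda_j$ depends smoothly on $B$, and its variation satisfies $\|\dot\Lambda_j\|\le C\int_I\|\dot B\|$. Here $C$ depends only on $C_0$.
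\item If $I\subset[-R,R]$ and $\|B_1\|\le C_1e^{-\Delta/2}$, then $\|\Lambda_j-\pi_j\|\le C'(\e'+e^{-\Delta/2})$, where $C'$ depends only on $C_0$ and $C_1$.
\end{enumerate}
\end{lem}

\begin{proof}
Put
\[
G(\tau,s)=\begin{cases}\phantom{-}\sum_{m<j}e^{(m-j)(s-\tau)}\Pi_m,&s>\tau,\\ -\sum_{m>j}e^{(m-j)(s-\tau)}\Pi_m,&s<\tau,\end{cases}
\]
so that $\|G(\tau,s)\|\le e^{-|s-\tau|}$. We solve $\Lambda=\pi_j+\CK\Lambda$ in the supremum norm, where
\begin{equation}\label{eq:integral}
(\CK\Lambda)(\tau)=-\int_0^\tau\Lambda(s)B(s)\Pi_j\,ds+\int_I\Lambda(s)B(s)G(\tau,s)\,ds .
\end{equation}
Let $\CK_0\Lambda=-\int_0^\tau\Lambda B_0\Pi_j$. Then $\|\CK_0\|\le C_0$ and $\|\CK-\CK_0\|\le2\delta$. Since $\Pi_jB_0\Pi_j=0$, we have $\CK_0^2=0$ and $\CK_0\pi_j=0$. Thus $(1-\CK_0)^{-1}=1+\CK_0$, and $1-\CK$ has an inverse of norm at most $2(1+C_0)$. Statement (2) follows from
\[
\Lambda-\pi_j=(1-\CK)^{-1}(\CK-\CK_0)\pi_j,\qquad \dot\Lambda=(1-\CK)^{-1}\dot\CK\Lambda .
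\]

For each $m$, the integral equation gives $(\Lambda\Pi_m)'=(j-m)\Lambda\Pi_m-\Lambda B\Pi_m$. Therefore
\[
(e^{-j\tau}\Lambda\Pi_m\zeta)'=e^{-j\tau}\Lambda(\Pi_mB-B\Pi_m)\zeta .
\]
Sum over $|m|\le m_0$ and let $m_0\to\infty$. The right side tends to zero boundedly, which proves (1).

Under the hypothesis of (3), the second integral in \eqref{eq:integral}, which equals $\Lambda(1-\Pi_j)$, is $O(\e'+e^{-\Delta/2})$. Since $\Lambda B_0\Pi_j=\Lambda(1-\Pi_j)B_0\Pi_j$, the term $B_0$ contributes $O(\e'^2|I|+\e')=O(\e')$ to the first integral. The term $B_1$ contributes $O(e^{-\Delta/2})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conv}(2)]
Translate $\tau_\nu$ to $0$, and straighten the flow over $I=[0,\tau'_\nu-\tau_\nu]$. By \eqref{eq:harnack} and \eqref{eq:decay}, $\int_I\sup_t|dv|\to0$. So $v\to q$ uniformly, and by \eqref{eq:split} the lemma applies with $\delta\to0$. At the two ends of $I$, the vectors $\Lambda_j\zeta/\rho$ therefore converge to
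\[
\ii j\,\Phi(0,q)^{-1}c_j\qquad\text{and}\qquad \ii j\,\Phi(0,q)^{-1}\CT^{-s}c'_j .
\]
By Lemma \ref{lem:cons}(1), the two vectors differ by a positive factor for each $\nu$. This proves the first assertion. For the second, let $T_\nu\to\infty$ so slowly that $T_\nu\le R_\nu-|\tau_\nu|$, that $\e_\nu T_\nu\to0$, and that the model at $\pm(R_\nu-T_\nu)$ is a positive multiple of $b_\pm z^{\pm k_\pm}$. Then apply the first assertion.
\end{proof}

\subsection{Approximation on the whole neck}

Suppose now that $\e_\nu R_\nu\to\ell<\infty$. By \eqref{eq:v}, \eqref{eq:harnack} and \eqref{eq:decay}, the maps $v_\nu=\phi^{-\e_\nu\tau}(u_\nu)$ satisfy
\begin{equation}\label{eq:vdecay}
|\nabla^mdv_\nu|\le C_m\rho_\nu\le C'_me^{-3\Delta/4}\qquad(|\tau|\le R_\nu-T-1).
\end{equation}
It follows that $\phi^\ell(p_-)=\phi^{-\ell}(p_+)=p$. If $T_\pm$ are large, $v_\nu$ is close to $p$ over $I=[-R_\nu+T_-,R_\nu-T_+]$, and Lemma \ref{lem:cons} applies to \eqref{eq:zeta}. For any fixed $T_\pm$ for which it applies, we define the \emph{Laurent coefficients}
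\begin{equation}\label{eq:aj}
a_j=(\ii j)^{-1}e^{-j\tau}\Lambda_j(\tau)\zeta(\tau)\in\C^n\qquad(j\ne0).
\end{equation}

\begin{prop}\label{prop:uniform}
Fix $K_\pm\ge k_\pm$, and let $L_\nu=\sum a_{j,\nu}z^j$, summed over $-K_-\le j\le K_+$, $j\ne0$. There is $T_1$ such that, for all $m$ and all large $\nu$,
\[
|\nabla^m(\zeta_\nu-\del_tL_\nu)|\le C_m\bigl(\e_\nu+e^{-\Delta/2}\bigr)\rho_\nu\qquad\text{on }|\tau|\le R_\nu-T_1 .
\]
\end{prop}

\begin{proof}
The norm $\|\zeta\|$ is comparable to $\rho$. We first prove the estimate in $L^2(S^1)$. For the modes that occur in $L$, it is Lemma \ref{lem:cons}(3). For the modes outside $[-K_-,K_+]$, apply \eqref{eq:cone} to $\zeta$ with $\mu=\pm(k_\pm+\frac12)$; note that \eqref{eq:ends} holds for $\zeta$ as well. For the zero mode, we have $\int\Phi\zeta\,dt=\int\del_tv\,dt=0$, and $\Phi$ varies by $O(\rho)$ on each circle. So $|\pi_0\zeta|\le C\rho^2$.

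Finally $(\del_\tau+\ii\del_t)(\zeta-\del_tL)=B\zeta$, and all derivatives of the right side are $O((\e+\rho)\rho)$. Interior elliptic estimates and \eqref{eq:harnack} finish the proof.
\end{proof}

For an interior sequence $\sigma_\nu$, it follows that $\rho_\nu(\sigma_\nu)$ is comparable to $\max_j|a_{j,\nu}|e^{j\sigma_\nu}$. Hence, for any $\lambda_\nu>0$,
\begin{equation}\label{eq:dict}
\lambda_\nu^{-1}\zeta_\nu(\sigma_\nu+\cdot,\cdot)\to\del_tP\ \text{ in }C^\infty_{loc}
\quad\Longleftrightarrow\quad
\lambda_\nu^{-1}L_\nu(e^{\sigma_\nu}z)\to P(z).
\end{equation}

\section{Laurent coordinates on the moduli space}

Fix a regular $\bu^0=(u_-,u_+)\in\CN$ of type $(k_-,k_+)$, and a chart of $M$ centered at $p$. Let $N$ be the dimension of $\CN$ at $\bu^0$.

\subsection{Gluing in level 0}

\begin{prop}\label{prop:level0}
There are a chart $y\mapsto\bu^y$ of $\CN$, defined on a ball $\mathbb B\subset\R^N$ about $0$, and an open embedding $(R,y)\mapsto(R,u^{R,y})$ of $(R_1,\infty)\times\mathbb B$ into $\CM$, smooth in $y$, with the following properties. We write $v=\phi^{-\e\tau}(u^{R,y})$ and $v^y_\pm=\phi^{\mp\ell}(u_\pm^y)$, and a dot denotes a derivative in $y$ in a unit direction.
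\begin{enumerate}
\item A sequence in $\CM$ converges to $\bu^y$ in level 0 if and only if it is eventually of the form $(R_\nu,u^{R_\nu,y_\nu})$ with $(R_\nu,y_\nu)\to(\infty,y)$.
\item For some $T_0$, the map $v$ takes values in the chart on $|\tau|\le R-T_0$. There $|\dot v|\le C$ and $|dv|+|d\dot v|\le Ce^{-\Delta/2}$. As $(R,y)\to(\infty,0)$, we have $|dv|\le Ce^{-k_\pm\Delta}+o(1)e^{-\Delta/2}$ for $\pm\tau\ge0$.
\item As $(R,y)\to(\infty,0)$, we have $\dot v(\cdot\pm R,\cdot)\to\dot v^0_\pm$ in $C^\infty_{loc}(\{\pm\tau<0\})$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: the off-shell setting.} Extend the straightening to the whole cylinder by $u=\phi^{s_R(\tau)}(v)$, where
\[
s_R(\tau)=\kappa(|\tau|-R)\,\e\tau\pm(1-\kappa(|\tau|-R))\,\ell\qquad(\pm\tau\ge0).
\]
The equation for $v$ is \eqref{eq:v} on the neck. After translation by $\pm R$, its coefficients converge in $C^\infty_{loc}$ to those of the equation for $v_\pm=v^0_\pm$, and they agree with them on $\pm\tau\ge1$. Define
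\[
v_R(\tau,t)=(1-\kappa(|\tau|))\,v_\pm(\tau\mp R,t)\qquad(\pm\tau\ge0),
\]
using the chart where $|\tau|\le1$.

Choose a metric that is flat in the chart, and take $T_0$ large. Let $H^m_*$ be the Sobolev norm in which every derivative is multiplied by $e^{\Delta/2}$. For sections of $v_R^*TM$ put
\[
\|\xi\|_R=\|\xi\|_{H^3(|\tau|\ge R-T_0-1)}+\|d\xi\|_{H^2_*(|\tau|\le R-T_0)} .
\]
Then $|d\xi|\le Ce^{-\Delta/2}\|\xi\|_R$ on the neck, and so $|\xi|\le C\|\xi\|_R$. Let $F_R(\xi)\in H^2_*$ be the Floer operator evaluated on $\exp_{v_R}\xi$ and transported back to $v_R$.

Since \eqref{eq:v} is linear in $dv$, each term of $d^2F_R$ on the neck contains one differentiated factor, which carries the weight. So $d^2F_R$ is bounded on a ball of fixed radius, uniformly in $R$. We also have $|\nabla^mv_R|\le C_me^{-\Delta}$ on the neck, and $|J_{\e\tau}-J_{\pm\ell}|\le C(|\e R-\ell|+\e\Delta)$ on its two halves. Hence $F_R(0)\to0$ in $H^2_*$.

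\emph{Step 2: the linear estimate.} Let $D_R=dF_R(0)$. Choose a map $\mathfrak e$ to $\R^N$, given by $L^2$-pairings with compactly supported sections along $v_\pm$, that restricts to an isomorphism on $T_{\bu^0}\CN$. After translation it acts on sections along $v_R$. We claim that, for large $R$,
\begin{equation}\label{eq:linear}
\|\xi\|_R\le C\bigl(\|D_R\xi\|_{H^2_*}+|\mathfrak e\xi|\bigr).
\end{equation}

Consider $D^0=\del_\tau+J_{\e\tau}(p)\del_t$, which commutes with averaging in $t$. On averages it is $\del_\tau$, so it controls their derivative. If $\zeta$ has compact support and zero average on each circle, Fourier analysis gives $\|\zeta\|_{L^2}\le\|(\del_\tau+\ii\del_t)\zeta\|_{L^2}$. Conjugation by the weight adds a term of norm at most $1/2$. With interior estimates this gives
\[
\|\zeta\|_{H^3_*}\le C\|(\del_\tau+\ii\del_t)\zeta\|_{H^2_*}.
\]
The same then holds for $D^0$, because $\Phi(\e\tau,p)$ conjugates it to $\del_\tau+\ii\del_t+O(\e)$.

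On $|\tau|\le R-T$, we have $\|(D_R-D^0)\xi\|_{H^2_*}\le Ce^{-T/2}\|\xi\|_R$, which can be absorbed for a large fixed $T$. Cut off near $|\tau|=R-T$, and use the usual estimates on the rest of the cylinder. For some $T'$ this yields
\begin{equation}\label{eq:semi}
\|\xi\|_R\le C\bigl(\|D_R\xi\|_{H^2_*}+\|\xi\|_{H^2(||\tau|-R|\le T')}\bigr).
\end{equation}

Now let $R\to\infty$, with $\|\xi_R\|_R$ bounded and $D_R\xi_R\to0$. A subsequence of the translates converges in $H^2_{loc}$ to bounded solutions $\xi_\pm$ of the linearized equations along $v_\pm$. They decay at the orbits and extend over the node. Their values at the node agree, because $\xi_R$ oscillates by $O(e^{-T/2})$ on $|\tau|\le R-T$, for every large $T$. Thus $(\xi_-,\xi_+)$ is tangent to $\CN$. If also $\mathfrak e\xi_R\to0$, this limit is zero, and \eqref{eq:semi} gives $\|\xi_R\|_R\to0$. This proves \eqref{eq:linear}.

By the index formula, $\operatorname{ind}D_R=\dim\CM_-+\dim\CM_+-2n=N$. So $(D_R,\mathfrak e)$ has a uniformly bounded inverse.

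\emph{Step 3: the solutions.} By the inverse function theorem, for large $R$ and small $y$ the equations $F_R(\xi)=0$, $\mathfrak e\xi=y$ have a unique solution $\xi(R,y)$ in a ball of fixed radius. It satisfies $\|\xi\|_R\le C|y|+o(1)$ and $\|\dot\xi\|_R\le C$. This defines $u^{R,y}$ and proves (2). The implicit function theorem at finite $R$, together with uniqueness, shows that we have an open embedding.

The map $\mathfrak e\circ\exp^{-1}$ is a chart of $\CN$ near $\bu^0$; let $y\mapsto\bu^y$ be its inverse. If $(R_\nu,y_\nu)\to(\infty,y)$, the bounds above give subsequences that converge in level 0. Every limit has coordinate $y$, so the whole sequence converges to $\bu^y$. The compactness argument of Step 2, applied to $\dot\xi$, proves (3).

Conversely, let $(R_\nu,u_\nu)$ converge to $\bu^y$ in level 0. The discs of $\bu^y$ are nonconstant if $\mathbb B$ is small. So \eqref{eq:vdecay} holds both for $u_\nu$ and for $u^{R_\nu,y}$. Both sequences also decay uniformly at the orbits, and they have the same limit. Since $3/4>1/2$, dominated convergence shows that $v_\nu=\exp_{v_{R_\nu}}\xi_\nu$ with $\|\xi_\nu-\xi(R_\nu,y)\|_{R_\nu}\to0$. By uniqueness, $u_\nu=u^{R_\nu,y_\nu}$ with $y_\nu=\mathfrak e\xi_\nu\to y$.
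\end{proof}

\subsection{The coefficients are coordinates}

Let $\CI=\{j\in\Z\mid -k_-<j<k_+,\ j\ne0\}$ and $N'=N-2n|\CI|$. For a large number $T$, we define $a_j$ by \eqref{eq:aj} with $T_\pm=T/k_\pm$. Put
\[
\alpha_j(R,y)=e^{|j|R}a_j(u^{R,y})\qquad(-k_-\le j\le k_+,\ j\neq0).
\]

\begin{prop}\label{prop:coord}
If $T$ is large, there is a neighborhood $\Omega$ of $(\infty,0)$ in $(R_1,\infty]\times\mathbb B$ with the following properties.
\begin{enumerate}
\item The $\alpha_j$ are defined at the points of $\Omega$ with $R<\infty$ and extend continuously to $\Omega$, with $\alpha_{\pm k_\pm}\ne0$. If $\bu^y$ has type $(k'_-,k'_+)$, then $k'_\pm\le k_\pm$, and at $(\infty,y)$
\[
\alpha_{\pm j}=0\quad(0<j<k'_\pm),\qquad \Phi(0,p^y)\,\alpha_{\pm k'_\pm}=\CT^{\mp\ell}b^y_\pm .
\]
\item There is a linear map $y\mapsto y'\in\R^{N'}$ such that $(R,y)\mapsto(R,(\alpha_j)_{j\in\CI},y')$ is a homeomorphism from $\Omega$ onto an open neighborhood $\Omega'$ of $(\infty,0,0)$.
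\end{enumerate}
\end{prop}

\begin{proof}
In this proof, constants do not depend on $T$, while $\Omega$ is shrunk depending on $T$. By Proposition \ref{prop:level0}(2) and the choice of $T_\pm$, we may assume that $\delta\le Ce^{-T}$ in Lemma \ref{lem:cons}. So the lemma applies. By \eqref{eq:zeta},
\[
|\dot B|\le C(\e|\dot v|+|dv||\dot v|+|d\dot v|),
\]
and this has bounded integral over the neck. Therefore
\begin{equation}\label{eq:Lambda}
\|\Lambda_j-\pi_j\|\le Ce^{-T},\qquad \|\dot\Lambda_j\|\le C .
\end{equation}
We treat $j>0$; the other case is symmetric.

(1) Let $(R_\nu,y_\nu)\to(\infty,y)$. Restrict $\Lambda_j$ to $[0,R_\nu-T_+]$, translate it by $-R_\nu$, and extend it by $\pi_j$ to a function $\Lambda^\nu$ on $(-\infty,-T_+]$. Let $\zeta^\infty$ and $B^\infty$ be given by \eqref{eq:zeta} for $v^y_+$, with $\e=0$ and the frame $\Phi(\ell,\cdot)$. Let $\CK^\infty$ be the operator \eqref{eq:integral} for $B^\infty$ on $(-\infty,-T_+]$, with the first integral starting at $-\infty$. Its norm is at most $1/2$.

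On the right half of the neck, the translates of $B_1$ converge to $B^\infty$ in $L^1$, by dominated convergence. The term $B_0$ contributes $O(\e)$ to \eqref{eq:integral}, as in the proof of Lemma \ref{lem:cons}(3). The left half of the neck contributes $O(\e+e^{-R/2})$. Hence $\Lambda^\nu=\pi_j+\CK^\infty\Lambda^\nu+o(1)$ uniformly, and $\Lambda^\nu\to\Lambda^\infty:=(1-\CK^\infty)^{-1}\pi_j$. So $\alpha_j$ converges to the constant vector
\[
(\ii j)^{-1}e^{-j\tau}\Lambda^\infty(\tau)\zeta^\infty(\tau).
\]
The limit depends only on $y$, which gives the continuous extension. Now let $\tau\to-\infty$. Then $\Lambda^\infty(\tau)\to\pi_j$, and \eqref{eq:order} gives the stated values for $j\le k'_+$. In particular $\alpha_{k_+}(\infty,0)\ne0$. After shrinking $\Omega$, we get $\alpha_{k_+}\ne0$ and $k'_+\le k_+$.

(2) Let $0<j<k_+$, and evaluate \eqref{eq:aj} at $\tau=R-T_+$. There $\|\zeta\|\le Ce^{-T}$ and $\|\dot\zeta\|\le C$. Since $jT_+-T\le-T_+$, the bounds \eqref{eq:Lambda} give
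\[
\ii j\,\dot\alpha_j=e^{jT_+}\bigl(\pi_j\dot\zeta+(\Lambda_j-\pi_j)\dot\zeta+\dot\Lambda_j\zeta\bigr)=e^{jT_+}\pi_j\dot\zeta+O(e^{-T_+}).
\]
The linearized equation along $v_+$ shows that $(\del_1+J_\ell(p)\del_2)\dot v_+=O(|z|^{k_+-1})$. So the Taylor polynomial of $\Phi(\ell,p)^{-1}\dot v_+$ of degree $k_+-1$ is holomorphic. Its coefficients are
\[
A_m=\Phi(\ell,p)^{-1}\del_1^m\dot v_+(0)/m! .
\]
By Proposition \ref{prop:level0}(3), as $(R,y)\to(\infty,0)$, the translate of $\dot\zeta$ converges to
\[
\sum_{0<m<k_+}\ii mA_mz^m+O(|z|^{k_+}).
\]
Evaluating on $|z|=e^{-T_+}$ and shrinking $\Omega$, we obtain $\dot\alpha_j=A_j+O(e^{-T_+})$.

Regularity says that the linear map $\dot y\mapsto(A_j)_{j\in\CI}$ is surjective. Choose $y'$, independently of $T$, to complete it to an isomorphism $\mathbf A$. Take $T$ large, and take $\Omega$ to be the product of an interval and a ball. Then $y\mapsto((\alpha_j)_{j\in\CI},y')-\mathbf Ay$ has Lipschitz constant at most $1/(2\|\mathbf A^{-1}\|)$ for each finite $R$. By (1), this also holds for $R=\infty$. The Lipschitz inverse function theorem, with the continuous parameter $R$, proves (2).
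\end{proof}

\section{Multi-scale gluing and its surjectivity}

We prove Theorem \ref{thm:glue}.

\subsection{Existence and uniqueness of controlled limits}

Suppose that a sequence in $\CM$ converges in level 0. Pass to a subsequence for which $\e_\nu\tau_{i,\nu}\to s_i$ and the models at $\tau_{i,\nu}$ exist. Transport these models to $p$ by $\CT^{-s_i}$. By Theorem \ref{thm:conv}(1) and (2), they form a chain, and it is a controlled limit of the subsequence.

Controlled limits are unique. Indeed, no member of a chain is a monomial. So, along a subsequence, each center stays a bounded distance from some $\tau_{i,\nu}$, and the corresponding member is equivalent to the $i$-th transported model. The degree intervals of a chain cover $[-k_-,k_+]$, so every $i$ occurs.

\subsection{The gluing map}

Keep the notation of the previous section, and fix degrees $\bd$ of type $(k_-,k_+)$. Let
\[
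C_\bd=\{(c_j)\in(\C^n)^\CI\mid |c_{d_i}|=1\text{ for }0<i<r\},
\]
a manifold of dimension $2n|\CI|-r+1$. For $x\in X_\bd$ and $0\le i\le r+1$, define the monomials
\[
x^{(i,j)}=\prod_{l<i,\ d_l>j}x_l^{d_l-j}\prod_{l\ge i,\ d_l<j}x_l^{j-d_l}.
\]
Put
\begin{equation}\label{eq:toric}
e^{-2R}=x_0\cdots x_r,\qquad
\alpha_j=\begin{cases}c_j\,x^{(r+1,j)},&j>0,\\ c_j\,x^{(0,j)},&j<0,\end{cases}\qquad(j\in\CI).
\end{equation}
Let $W\subset X_\bd\times C_\bd\times\R^{N'}$ be the open set of $(x,c,y')$ with $(R,\alpha,y')\in\Omega'$. It contains $\{0\}\times C_\bd\times\{0\}$. By Proposition \ref{prop:coord}, each point of $W$ determines $(R,y)\in\Omega$. We set $c_{\pm k_\pm}=\alpha_{\pm k_\pm}(R,y)$ and
\[
Q_i(z)=\sum_jc_j\,x^{(i,j)}z^j\qquad(1\le i\le r).
\]
These polynomials depend continuously on the point of $W$.

For positive exponents $e_l$, the map
\[
[0,\infty)^a\to[0,\infty)\times\R^a/\R(1,\dots,1),\qquad x\mapsto\Bigl(\prod x_l^{e_l},[x]\Bigr),
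\]
is a proper continuous bijection, hence a homeomorphism. Applying this to the two sides of the equation for $X_\bd$, we get $X_\bd\cong[0,\infty)\times\R^{r-1}$. So $W$ is a manifold with boundary, of dimension $N+1$. Its interior $W^\circ$ is the set where all $x_i$ are positive.

\emph{The interior.} On $W^\circ$ put $\mathit{Glue}(x,c,y')=(R,u^{R,y})$. Define
\[
\tau_0=-R,\quad \tau_{i+1}=\tau_i-\log x_i,\qquad h_0=0,\quad h_{i+1}=h_i+d_i(\tau_{i+1}-\tau_i).
\]
Then $\tau_{r+1}=R$, and the equation for $X_\bd$ says that $h_{r+1}=0$. When $i$ increases by one, both $e^{j\tau_i-h_i}$ and $x^{(i,j)}$ are multiplied by $x_i^{d_i-j}$. Hence \eqref{eq:toric} gives
\begin{equation}\label{eq:key}
a_je^{j\tau_i-h_i}=c_j\,x^{(i,j)},\qquad\text{that is,}\qquad e^{-h_i}L(e^{\tau_i}z)=Q_i(z).
\end{equation}

Note that $x^{(i,j)}=1$ for $d_{i-1}\le j\le d_i$. So $(x,c)$ can be recovered as follows. Put $n_0=e^{-k_-R}$, $n_r=e^{-k_+R}$, and $n_i=|a_{d_i}|$ for $0<i<r$. For $1\le i\le r$, solve
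\begin{equation}\label{eq:inverse}
n_{i-1}e^{d_{i-1}\tau_i}=n_ie^{d_i\tau_i}=e^{h_i},\qquad c_j=a_je^{j\tau_i-h_i}\quad(d_{i-1}\le j\le d_i).
\end{equation}
Thus $\mathit{Glue}$ is a homeomorphism from $W^\circ$ onto the open subset of $\CM$ where $(R,y)\in\Omega$ and all $a_{d_i}$ are nonzero.

\emph{The boundary.} At a point of $\del W$, let $i_0<\dots<i_{r'}$ be the indices with $x_i=0$. The equation for $X_\bd$ gives $d_{i_0}<0<d_{i_{r'}}$. By \eqref{eq:toric} and Proposition \ref{prop:coord}(1), $\bu^y$ has type $(-d_{i_0},d_{i_{r'}})$. In the frame $\Phi(0,p^y)$, its transported leading coefficients are positive multiples of $c_{d_{i_0}}$ and $c_{d_{i_{r'}}}$.

For $1\le m\le r'$, the monomial $x^{(i_m,j)}$ is nonzero exactly when $d_{i_{m-1}}\le j\le d_{i_m}$. So, in the same frame, $(Q_{i_1},\dots,Q_{i_{r'}})$ is a chain over $\bu^y$. We define $\mathit{Glue}(x,c,y')$ to be this point of $\widehat\CN$.

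At $x=0$, the polynomial $Q_i$ is the sum of $c_jz^j$ over $d_{i-1}\le j\le d_i$. The norms of the extreme coefficients can be prescribed within a class. Hence the image of $\mathit{Glue}$ contains every chain with degrees $\bd$ over every nodal trajectory of type $(k_-,k_+)$ near $\bu^0$.

\subsection{Surjectivity}

\begin{prop}\label{prop:surj}
Let $\omega_0\in\del W$. A sequence in $\CM$ converges to $\mathit{Glue}(\omega_0)$ in the controlled way if and only if it is eventually of the form $\mathit{Glue}(\omega_\nu)$, with $\omega_\nu\in W^\circ$ and $\omega_\nu\to\omega_0$. In particular, $\mathit{Glue}$ is injective.
\end{prop}

\begin{proof}
Let $i_0<\dots<i_{r'}$ be as above. Suppose that $\omega_\nu\to\omega_0$. Level 0 convergence follows from Propositions \ref{prop:level0}(1) and \ref{prop:coord}(2). The gaps between $-R,\tau_{i_1},\dots,\tau_{i_{r'}},R$ tend to infinity, since each contains a term $-\log x_{i_m}$. By \eqref{eq:key} and \eqref{eq:dict}, the convergence is controlled, with centers $\tau_{i_m}$ and scales $e^{h_{i_m}}$.

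Conversely, suppose that a sequence converges to $\mathit{Glue}(\omega_0)$ with centers $\sigma_m$ and scales $\lambda_m$. By level 0 convergence it eventually lies in the chart $\Omega$, and its coordinates $(R,\alpha,y')$ converge. Put $\lambda_0=\lambda_{r'+1}=1$, $i_{-1}=0$ and $i_{r'+1}=r$. For each $0\le m\le r'+1$, the vectors
\[
\lambda_m^{-1}a_je^{j\sigma_m}\qquad(d_{i_{m-1}}\le j\le d_{i_m})
\]
converge. For $1\le m\le r'$ this is \eqref{eq:dict}, and for the other two values these vectors are the $\alpha_j$. By the description of $\mathit{Glue}(\omega_0)$, the limit is nonzero whenever $j$ is one of the $d_i$. So the sequence is eventually of the form $\mathit{Glue}(\omega_\nu)$.

By \eqref{eq:inverse}, the numbers $\tau_i-\sigma_m$ and $h_i-\log\lambda_m$ converge for $i_{m-1}<i\le i_m$. Here we use that $|a_{d_0}|/n_0$ and $|a_{d_r}|/n_r$ have positive limits. Also $\tau_0=\sigma_0$ and $\tau_{r+1}=\sigma_{r'+1}$. It follows that $c$ converges. Each $x_i=e^{\tau_i-\tau_{i+1}}$ converges as well, with limit zero when $i$ is one of $i_0,\dots,i_{r'}$.

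We have shown that $\omega_\nu$ converges for every sequence with controlled limit $\mathit{Glue}(\omega_0)$. Interleave the given sequence with the image of a sequence in $W^\circ$ that tends to $\omega_0$. The result has the same controlled limit, so $\omega_\nu\to\omega_0$. Injectivity on $\del W$ follows, because $W^\circ$ is dense.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:glue}]
The images of the gluing maps cover $\widehat\CN$. We check that they are compatible. Let $U_1,U_2$ be two images, with their chart topologies, and let $\hat u\in U_1\cap U_2\cap\widehat\CN$. Suppose that $\hat u_m\to\hat u$ in $U_1$, and let $Z$ be a compact neighborhood of $\hat u$ in $U_2$. We claim that $\hat u_m\in Z$ for large $m$.

Choose sequences in $U_1\cap\CM$ that converge to $\hat u_m$ in $U_1$. For large $m$, the $m$-th sequence is eventually in $Z$. Otherwise a diagonal sequence outside $Z$ would tend to $\hat u$ in $U_1$. By Proposition \ref{prop:surj} it would then tend to $\hat u$ in $U_2$, a contradiction. So the $m$-th sequence has a subsequence that converges in $Z$. By uniqueness of limits, this limit is $\hat u_m$, and the claim follows.

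Thus the overlaps are open and the transition maps are continuous. Together with $\CM$, the charts define a topology on $\widehat\CM$. It is Hausdorff: $R$ separates $\CM$ from $\widehat\CN$, and two points of $\widehat\CN$ without disjoint neighborhoods would be controlled limits of one sequence.

Each stratum of $\CN$ of fixed type is second countable and admits finitely many $\bd$. So countably many charts cover $\widehat\CN$, and their union is a metrizable manifold with boundary. The boundary of such a manifold has a collar, by Brown's theorem \cite{B}. This proves (1) and (2).

For (3), write the given point as $\mathit{Glue}(0,c,0)$, and put $x_{i,\nu}=e^{\tau_{i,\nu}-\tau_{i+1,\nu}}$. The exact balancing law says that $x_\nu\in X_\bd$, and $x_\nu\to0$. The trajectories $\mathit{Glue}(x_\nu,c,0)$ have the required properties.
\end{proof}

\part{Application: immersed nodes at every adiabatic length}

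\section{The position and shape of the conic}

\subsection{Finite length}

\begin{cor}
In Theorem \ref{thm:conv}, let $k_\pm=1$ and $\e_\nu R_\nu\to\ell<\infty$. Then $r=1$, we may take $\tau_{1,\nu}=0$, and $\rho_\nu(0)$ is comparable to $e^{-R_\nu}$. The model $P$ lies at the midpoint $p$ of the flow segment and is equivalent to
\[
(\CT^{-\ell}b_+)\,z+(\CT^{\ell}b_-)\,z^{-1}.
\]
If $\e_\nu/\rho_\nu(0)\to a<\infty$, then $(u_\nu-u_\nu(0,0))/\rho_\nu(0)\to P(z)-P(1)+a\tau V(p)$ in $C^\infty_{loc}$.
\end{cor}

\begin{proof}
The only possible degrees are $(-1,1)$, and \eqref{eq:balance} gives $\tau_{1,\nu}=O(1)$. The scale and the coefficients are given by parts (3) and (2) of the theorem. For the last assertion, insert $u_\nu=\phi^{\e_\nu\tau}(q_\nu+\rho_\nu(0)w_\nu)$ into the expansion $\phi^s(q)=q+sV(q)+O(s^2)$.
\end{proof}

For the logarithmic lengths used in \cite{OZ1}, the ratio $\e_\nu/\rho_\nu(0)$ is bounded. The last assertion then recovers the conic with linear drift found there.

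\subsection{Infinite length}

Let $q_0$ be a nondegenerate critical point of $f$, and let $S=dV(q_0)$. There $\del_sJ_s|_{s=0}=JS-SJ$. So $\CT^s=e^{sA}$ on $T_{q_0}M$, where $A=\frac12(S-JSJ)$ is Hermitian. Suppose that the largest and smallest eigenvalues of $A$ are simple, with complex eigenlines $E_{\max}$ and $E_{\min}$. These are the attracting and repelling points of $\CT^s$ on $\mathbb P(T_{q_0}M)$.

\begin{cor}\label{cor:critical}
In Theorem \ref{thm:conv}, let $k_\pm=1$ and $\e_\nu R_\nu\to\infty$. Suppose that $\CT^s[b_-]\to E_{\max}$ and $\CT^{-s}[b_+]\to E_{\min}$ in $\mathbb P(TM)$ as $s\to\infty$. Then the model at $\tau_{1,\nu}$ is $c_1z+c_{-1}z^{-1}$, with $c_1\in E_{\min}$ and $c_{-1}\in E_{\max}$.
\end{cor}

\begin{proof}
For $\tau\le\tau_{1,\nu}$, let $l_\nu(\tau)\subset T_{u_\nu(\tau,0)}M$ be the complex line spanned by $\pi_{-1}\eta(\tau)$, in the frame of Section \ref{sec:degeneration}. By \eqref{eq:balance}, $\tau_{1,\nu}=o(R_\nu)$. Put $\sigma_\nu=R_\nu-s_\nu/\e_\nu$, where $s_\nu\to\infty$ slowly. By Theorem \ref{thm:conv}(2) and a diagonal argument, we may assume that
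\[
|\tau_{1,\nu}|\le\sigma_\nu,\qquad u_\nu(\pm\sigma_\nu,0)\to q_0,\qquad l_\nu(-\sigma_\nu)\to E_{\max}.
\]

On $[-\sigma_\nu,\sigma_\nu]$ we have $\del_\tau u=\e V(u)+O(\rho)$, and $\int\rho\to0$ by \eqref{eq:decay}. Integrating the derivative of $f(u(\tau,0))$ gives $\int\e|V(u(\tau,0))|^2d\tau\to0$. Crossing a fixed small annulus around $q_0$ would give a positive lower bound for this integral. So $u_\nu(\cdot,0)\to q_0$ uniformly on the interval.

Fix a small $\delta>0$. Suppose that, along a subsequence, $l_\nu$ first reaches distance $\delta$ from $E_{\max}$ at a time $\tau'_\nu\in[-\sigma_\nu,\tau_{1,\nu}]$. We may assume that $l_\nu(\tau'_\nu)\to l\in\mathbb P(T_{q_0}M)$, and that $\e_\nu(\tau'_\nu+\sigma_\nu)$ converges in $[0,\infty]$. If this limit is finite, Theorem \ref{thm:conv}(2) gives $l=E_{\max}$. If it is infinite, the same statement shows that $e^{-sA}l$ stays within $\delta$ of $E_{\max}$ for all $s\ge0$, which again forces $l=E_{\max}$. Both cases are contradictory. Hence $c_{-1}\in E_{\max}$. The argument for $c_1$ is symmetric.
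\end{proof}

In this situation the asymptotic directions of the conic are determined by the Hessian of $f$ at the critical point, however fast $R_\nu$ grows.

\end{document}
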